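\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{fact}{Fact}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\B{\mathbb B}
\def\bif{\textup{bif}}
\def\um{\underline m}
\def\un{\underline n}
\def\ut{\underline\tau}
\DeclareMathOperator{\Mis}{Mis}
\DeclareMathOperator{\PCF}{PCF}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\mob}{mob}

\title[Distribution of Misiurewicz polynomials]{Distribution of Misiurewicz polynomials: arbitrary periods and sharp speed of convergence}
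\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the degree $d$ Misiurewicz polynomials satisfying $P^{m_j}(c_j)=P^{n_j}(c_j)$ at each critical point, counted without weights, equidistribute toward the bifurcation measure as soon as all the $m_j$ tend to infinity. The convergence is exponentially fast. When all the solutions of these equations are counted with multiplicity, the error on $\mathcal C^2$ observables is $O(\max_j m_jd^{-m_j})$, and this bound is sharp in every degree. The proof rests on a quantitative transversality theorem for critical orbit relations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The moduli space $\mathcal P_d$ of critically marked polynomials of degree $d\ge2$ carries a probability measure $\mu_\bif$, the \emph{bifurcation measure}. It is the top power of DeMarco's bifurcation current \cite{De,BB}. Dujardin and Favre \cite{DF} showed that its support is the closure of the \emph{Misiurewicz parameters}, those at which every critical point is strictly preperiodic. This article studies how well $\mu_\bif$ is approximated by the postcritically finite (PCF) parameters which solve
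\begin{equation}\label{eq:system}
P^{m_j}(c_j)=P^{n_j}(c_j),\qquad 1\le j\le d-1,\tag{$*$}
\end{equation}
where $m_j>n_j\ge0$. We write $p_j:=m_j-n_j$ and $\sigma_s(p):=\sum_{k|p}k^s$.

Potential theory answers this question when the critical points are periodic. After Levin's work on the quadratic family \cite{Le}, Gauthier and Vigny \cite{GV2} obtained the speed $\max_j\sigma_1(p_j)d^{-p_j}$ for pairwise distinct exact periods. With Okuyama \cite{GOV}, they treated disjoint cycles of arbitrary periods, with $\sigma_2$ in place of $\sigma_1$.

Arithmetic methods also reach Misiurewicz parameters. For $d=2$, Favre and Rivera-Letelier \cite{FRL} give the speed $(m2^{-m})^{1/2}$ on $\mathcal C^1$ observables. For general $d$, Favre and Gauthier \cite{FG} prove equidistribution for exact preperiods and periods, with no speed, provided that all the periods tend to infinity. The general theorems of \cite{YZ,Ga} assume that the sequence is generic, and give no speed either.

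Gauthier and Vigny \cite[Theorem 1]{GV3} removed the assumption on the periods by a combinatorial method, which only needs $m_j\to\infty$. Their result is also qualitative. Moreover, each polynomial is weighted by a number of critical portraits so that, as they point out, it is not an equidistribution statement. Under the same hypothesis, we prove equidistribution without weights, and we give its speed. To our knowledge, no speed was known for Misiurewicz parameters when $d\ge3$.

\medskip

We work in the space $\Lambda\simeq\C^{d-1}$ of monic centered critically marked polynomials. The space $\mathcal P_d$ is its quotient by the $(d-1)$-th roots of unity, which act freely outside $z^d$, and $\mu_\bif$ also denotes the invariant lift of the bifurcation measure. Fix a ball $\B\subset\Lambda$ containing the $1$-neighborhood of the connectedness locus $\mathcal C_d$. For a signed measure $\nu$, let
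\[\|\nu\|:=\sup\Big\{\Big|\int\varphi\,d\nu\Big|\,;\ \varphi\in\mathcal C^2_c(\B),\ \|\varphi\|_{\mathcal C^2}\le1\Big\}.\]
Let $[X]$ be the uniform probability measure on a non-empty finite set $X$. Throughout, $C$ denotes positive constants depending only on $d$.

Let $\Mis(\um,\un)$ be the set of solutions of \eqref{eq:system} with no periodic critical point. In Theorems \ref{tm:mis} and \ref{tm:exact} we exclude the case $d=2$, $n_1=1$, where the sets are empty.

\begin{Theorem}\label{tm:mis}
Let $m_j>n_j\ge1$ for all $j$. The set $\Mis(\um,\un)$ is non-empty if $\min_jm_j\geq C$, and whenever it is non-empty,
\[\big\|[\Mis(\um,\un)]-\mu_\bif\big\|\le C\max_j\frac{p_j+n_j\sigma_0(p_j)}{d^{m_j}}.\]
\end{Theorem}

The numerator is at most $m_j^{1+o(1)}$. It is $O(m_j)$ when $p_j$ is bounded or prime, and we show in Section \ref{sec:quad} that the order $m2^{-m}$ is then attained in the quadratic family.

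Counting multiplicities gives a bound which is sharp in every degree. Write $|\um|=\sum_jm_j$, and consider the probability measure
\[\mu_{\um,\un}:=d^{1-|\um|}\bigwedge_{j=1}^{d-1}\big[P^{m_j}(c_j)=P^{n_j}(c_j)\big].\]

\begin{Theorem}\label{tm:sharp}
For all $m_j>n_j\ge0$,
\[\frac1C\max_j\frac{n_j+1}{d^{m_j}}\le\|\mu_{\um,\un}-\mu_\bif\|\le C\max_j\frac{m_j}{d^{m_j}}.\]
\end{Theorem}

Finally, let $\PCF(\um,\un)$ be the set of parameters at which each $c_j$ has exact preperiod $n_j$ and exact period $p_j$. Let $\mob$ be the M\"obius function, and set
\[D(0,p):=\sum_{k|p}\mob(p/k)d^k,\qquad D(n,p):=\big((d-1)d^{n-1}-\mathbf 1_{p|n-1}\big)D(0,p)\quad(n\ge1).\]

\begin{Theorem}\label{tm:exact}
Let $m_j>n_j\ge0$ and $E:=\max_j(\sigma_1(p_j)+n_j\sigma_0(p_j))d^{-m_j}$. Then
\[\Card\PCF(\um,\un)=\frac{1+O(E)}d\prod_jD(n_j,p_j),\]
and $\|[\PCF(\um,\un)]-\mu_\bif\|\le CE$ whenever this set is non-empty.
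\end{Theorem}

This extends Theorems 1 and 2 of \cite{FG} and the estimate of \cite{GV2} quoted above. The periods may be bounded or equal, and periodic and strictly preperiodic critical points may be mixed.

Three questions remain open. We do not know whether the divisor functions can be removed from Theorems \ref{tm:mis} and \ref{tm:exact}. The two sides of Theorem \ref{tm:sharp} are comparable when $n_j\asymp m_j$, but not when $n_j=o(m_j)$. We give no speed for the weighted measures of \cite{GV3}.

\medskip

Section \ref{sec:prelim} contains preliminaries. In Part 1, we show that the inverse of the Jacobian matrix of the critical relations is at most exponential in the length of the critical orbits. We do so by making quantitative the $L^1$ contraction argument for quadratic differentials, due to Thurston \cite{DH2} and used for transversality by Tsujii, Epstein and Levin, Shen and van Strien \cite{Ts,BE,LSS}. For transversality at $\mu_\bif$-typical parameters, see the recent work \cite{BH}. In Part 2, we change the equations \eqref{eq:system} one at a time, working on the curve defined by the other ones. The idea of bounding the error on such curves by the areas of disjoint disks comes from \cite{GV2}.

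\section{General preliminaries}\label{sec:prelim}

\subsection{The parameter space}
Let $\Lambda:=\{\lambda=(c_1,\dots,c_{d-1},b)\in\C^d;\ \sum c_j=0\}$ and
\[P(z)=P_\lambda(z):=b+d\int_0^z\prod_j(w-c_j)\,dw,\qquad v_j:=P(c_j).\]
Give weight $1$ to the $c_j$ and weight $d$ to $b$, and let $\langle\lambda\rangle:=\max(1,|c_1|,\dots,|c_{d-1}|,|b|^{1/d})$. The filled Julia set lies in $\{|z|\le C\langle\lambda\rangle\}$. The $v_j$ are homogeneous of weight $d$, and they vanish simultaneously only at $P=z^d$. Hence $\max_j|v_j|\asymp\langle\lambda\rangle^d$ near infinity. For $l\ge1$, the part of highest weight of $P^l(c_j)$ is $v_j^{d^{l-1}}$.

\begin{lemma}\label{lm:bezout}
If the part of highest weight of a polynomial $h_j$ is $v_j^{a_j}$ with $a_j\geq1$, then the system $h_1=\dots=h_{d-1}=0$ has $d^{-1}\prod_j(da_j)$ solutions, counted with multiplicity.
\end{lemma}

\begin{proof}
After the substitution $b=y^d$, which has degree $d$, there is no solution at infinity. Apply B\'ezout's theorem.
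\end{proof}

In particular $\mu_{\um,\un}$ has mass $1$. Let $g_\lambda$ be the Green function of $P_\lambda$ and $g_j(\lambda):=g_\lambda(c_j)$. For $\lambda\in\B$ we have $|g_\lambda(z)-\log^+|z||\le C$. We normalize $dd^c$ by $dd^c\log|z|=\delta_0$. The measure $\mu_\bif$ is proportional to $\bigwedge_jdd^cg_j$, see \cite[\S6]{DF}. Its support lies in the compact set $\mathcal C_d$ and contains no parameter with a periodic critical point. The next result, \cite[Theorem 2]{FG}, will only serve to identify a limit.

\begin{theorem}[Favre--Gauthier]\label{tm:FG}
If the $q_j$ are pairwise distinct and tend to infinity, then $[\PCF(\underline q,\underline0)]$ converges weakly to $\mu_\bif$.
\end{theorem}

\subsection{Types and regular parameters}
A \emph{type} is a pair $\tau=(n,p)$ with $n\ge0$ and $p\ge1$. Its \emph{length} is $|\tau|:=n+p$, and we let
\[f_{j,\tau}:=P^{n+p}(c_j)-P^n(c_j).\]
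With $x_l:=P^l(c_j)$ and $\Delta(z,w):=(P(z)-P(w))/(z-w)$, we have
\begin{equation}\label{eq:factor}
f_{j,\tau}=(x_p-x_0)\prod_{i=0}^{n-1}\Delta(x_i,x_{i+p}).
\end{equation}
The \emph{exact type} $(s,k)$ of a preperiodic point consists of its exact preperiod and exact period. Set
\[e_\tau(s,k):=\begin{cases}1&\text{if }k|p\text{ and }1\le s\le n,\\ 1+\lceil n/k\rceil&\text{if }k|p\text{ and }s=0,\\0&\text{otherwise.}\end{cases}\]

\begin{definition}
A PCF parameter is \emph{regular} if $P^l(c_i)\ne c_j$ for all $i\ne j$ and all $l\ge0$.
\end{definition}

Every cycle of a PCF polynomial is repelling or superattracting. At a regular parameter the critical points are simple, and there are two possibilities for each $j$. Either $c_j$ is periodic and no other critical orbit meets its cycle, or the orbit of $v_j$ contains no critical point and ends on a repelling cycle.

\subsection{Complex analytic tools}
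Write $\D_R:=\D(0,R)$. Fix $R\ge8$ such that $P_\lambda^{-1}(\overline\D_R)\subset\D_{R/4}$ for $\lambda\in\B$. Let $L\ge2$ be a Lipschitz constant for $(\lambda,z)\mapsto P_\lambda(z)$ on $\B\times\overline\D_R$. If $\lambda\in\B$ and $x$ has bounded orbit, then $|(P^l)'|\le L^l$ on $\D(x,L^{-l})$. By Cauchy's inequality,
\begin{equation}\label{eq:second}
|(P^l)''|\le2L^{2l}\quad\text{on }\D(x,L^{-l}/2).
\end{equation}
The classification of the coverings of a punctured disk gives the following.

\begin{fact}
Let $F$ be a proper holomorphic map between plane domains, and let $D$ be a disk in the target which contains no critical value, except possibly its center. Then each component of $F^{-1}(D)$ contains exactly one preimage of the center. If this preimage is not critical, $F$ is univalent on the component.
\end{fact}

\begin{lemma}\label{lm:koenigs}
Assume that $c_i$ is preperiodic for all $i\ne j$, and that $P$ has a cycle of exact period $k$ and multiplier $0<|\rho|<1$. Then this cycle attracts $c_j$. If $|\rho|\le1/2$ and $k|p$, then
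\[|f_{j,(n,p)}|\ge e^{-Ck}|\rho|^{n/k+3}.\]
\end{lemma}

\begin{proof}
Let $z$ be a point of the cycle and $F:=P^k$. Let $\psi:\D_r\to\C$ be the inverse of the Koenigs coordinate on its maximal disk, so that $\psi(0)=z$, $\psi'(0)=1$ and $F(\psi(w))=\psi(\rho w)$. By \cite[Lemma 8.5]{Mi}, $\psi$ extends injectively to $\overline\D_r$, and $\psi(\zeta)$ is critical for $F$ for some $|\zeta|=r$. This point has an infinite orbit, so $P^i(\psi(\zeta))=c_j$ for some $0\le i<k$. This proves the first assertion, and shows that $P\in\mathcal C_d$.

Let $|\rho|\le1/2$ and $r_1:=|\rho|L^{-2k}/10$. By \eqref{eq:second}, $|F'-\rho|\le|\rho|/5$ on $\D(z,r_1)$. So $F$ is an injective self-map of this disk, and the Koenigs coordinate is univalent there. Koebe's theorem gives $r\ge r_1/4$.

Let $s\ge1$ be minimal such that $l:=sk-i\ge n$. Then $s\le n/k+2$ and $l-n\le k$. By Koebe's distortion theorem,
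\[L^k|x_{n+p}-x_n|\ge|x_{l+p}-x_l|=|\psi(\rho^{s+p/k}\zeta)-\psi(\rho^s\zeta)|\ge|\rho|^sr/C.\qedhere\]
\end{proof}

\part{At a postcritically finite parameter}

In this part, $a\in\Lambda$ is a regular parameter whose critical orbits have at most $M$ points each, and $P=P_a$. We let $X$ be the union of the critical orbits and $Y:=P(X)$. Thus $\Card X\le dM$.

\section{Separation of the critical orbits}

\begin{proposition}\label{prop:sep}
The following hold.
\begin{enumerate}
\item If $x\in X$ and $P^p(x)=x$ with $1\le p\le M$, then $|(P^p)'(x)-1|\ge e^{-CM}$.
\item Distinct points of $X$ are at distance at least $e^{-CM}$.
\item If $x\in X$ and $(P^l)'(x)\ne0$, then $|(P^l)'(x)|\ge e^{-CM}$.
\end{enumerate}
\end{proposition}

The proof of (1) is a quantitative form of the classical argument which excludes Levy cycles.

\begin{proof}[Proof of (1)]
Let $F:=P^p$ and $\rho:=F'(x)$. We may assume $|\rho-1|\le1/2$, so that $1<|\rho|\le3/2$. Let $r_0:=L^{-2M}/10$. By \eqref{eq:second}, $|F'-\rho|\le1/5$ on $\D(x,r_0)$. For some $r=5^{-i}r_0$ with $1\le i\le dM+1$, the annulus $A:=\{r\le|z-x|\le4r\}$ misses $X$. The circle $\gamma:=\{|z-x|=2r\}$ is the homeomorphic image under $F$ of a curve $\gamma'\subset A$, which is homotopic to $\gamma$ in $A$.

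Endow $\Sigma:=\D_R\setminus X$ with its hyperbolic metric. We first find a loop of length at most $CM$ which is freely homotopic to $\gamma$ and meets $\partial\D_{R/2}$. On $\D_{R/2}$ the density of the metric is at most $C/\dist(\cdot,X)$, so $\gamma$ has bounded length. Pick $z_0\in\gamma$. Averaged over all directions, the length of the segment from $z_0$ to $\partial\D_{R/2}$ is at most
\[C\int_{\D_{R/2}}\frac{dA(w)}{|w-z_0|\dist(w,X)}.\]
The region $|w-z_0|\le r/2$ contributes $O(1)$. The part of its complement where $\dist(w,X)\ge|w-z_0|/2$ contributes $O(\log(R/r))=O(M)$. For $y\in X$, the region $|w-y|<|w-z_0|/2$ contributes $O(1)$, since $|w-y|<|y-z_0|$ and $|w-z_0|>\frac23|y-z_0|$ there. So one of the segments has length at most $CM$. Together with $\gamma$, it gives the loop.

Let $\varpi:\hat\Sigma\to\Sigma$ be the covering associated with the cyclic group generated by $\gamma$. The map $F:F^{-1}(\Sigma)\to\Sigma$ is a covering, and $F^{-1}(\Sigma)\subset\Sigma\cap\D_{R/4}$. Since $\gamma$ lifts to the closed curve $\gamma'$, the map $\varpi$ lifts through $F$. Since $\gamma'$ is homotopic to $\gamma$, the result lifts through $\varpi$. We obtain a holomorphic map $G:\hat\Sigma\to\hat\Sigma$ which induces an isomorphism of the fundamental group and satisfies
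\[F\circ\varpi\circ G=\varpi.\]
The loop found above lifts to an essential loop through a point $t\in\varpi^{-1}(\partial\D_{R/2})$, and $G$ omits $t$. Thus $G$ strictly decreases lengths, and $\hat\Sigma$ has no closed geodesic.

It follows that $\gamma$ surrounds the single puncture $x$ and that $\hat\Sigma=\D^*$. Moreover $\varpi$ and $G$ extend to $\D$, with $\varpi(0)=x$, $\varpi'(0)\ne0$ and $G(0)=0$. Hence $\rho\,G'(0)=1$. Write $|t|=e^{-y}$. An essential loop of $\D^*$ through $t$ has length at least $2\sinh^{-1}(\pi/y)$, so $y\ge e^{-CM}$. The Schwarz--Pick lemma for $G:\D\to\D\setminus\{t\}$ gives $|G'(0)|\le y/\sinh y$. Therefore $|\rho|\ge1+y^2/6$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
By (1) and \eqref{eq:second}, there is $\delta_0\ge e^{-CM}$ such that any $x\in X$ fixed by $P^p$, $p\le M$, is the only fixed point of $P^p$ in $\D(x,\delta_0)$. Let $x,y\in X$ have periods $p,q\le M$, with $|x-y|<\delta_1:=\delta_0L^{-M}/2$. The point $P^q(x)$ is fixed by $P^p$, and $|P^q(x)-x|\le(L^M+1)|x-y|<\delta_0$. So $P^q(x)=x$, and then $x=y$. The periodic points of $X$ are thus $\delta_1$-separated.

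Let $x\ne y$ realize the minimal distance $\delta$ in $X$. If $P^M(x)\ne P^M(y)$, then $\delta\ge L^{-M}\delta_1$. Otherwise there are iterates $x'\ne y'$ of $x,y$ with $P(x')=P(y')$ and $|x'-y'|\le L^M\delta$. On the segment $[x',y']$ we have $|P-P(x')|\le C|x'-y'|^2$. By the Fact, this segment is not mapped into $\D(P(x'),\delta)$. So $\delta\le CL^{2M}\delta^2$, which proves (2).

For (3), the Fact gives an inverse branch of $P^l$ on $\D(P^l(x),\min(\delta,1))$ which sends the center to $x$. It takes values in $\D_R$, and we apply Cauchy's inequality.
\end{proof}

\section{Quantitative transversality}

\subsection{The push-forward operator}
Let $\mathcal Q$ be the space of functions $q(z)=\sum_{y\in Y}r_y/(z-y)$, with the norm $|q|_1:=\sum|r_y|$. Let
\[P_*q(w):=\sum_{P(z)=w}\frac{q(z)}{P'(z)^2}.\]
The form $P_*q\,dw$ is the trace of $q\,dz/P'$. The latter has its poles in $X$. They are simple, except possibly for double poles at critical points, and the trace of $dz/z^2$ under $z\mapsto z^2$ is zero. As $P_*q$ vanishes at infinity, we get $P_*q\in\mathcal Q$ and
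\begin{equation}\label{eq:res}
\Res_wP_*q=\sum_{P(x)=w}\Res_x(q/P').
\end{equation}

\begin{lemma}\label{lm:resolvent}
For all $q\in\mathcal Q$, we have $|q|_1\le e^{CM}|q-P_*q|_1$.
\end{lemma}

\begin{proof}
The sets $U_l:=P^{-l}(\D_R)$ decrease. A change of variables gives $\int_{U_l}|P_*q|\le\int_{U_{l+1}}|q|$ for the area measure. Hence
\begin{equation}\label{eq:L1}
\int_{U_l\setminus U_{l+1}}|q|\le\int_{U_l}|q-P_*q|\le C|q-P_*q|_1.
\end{equation}

Fix $y\in Y$, and let $w_0$ be the periodic point $P^M(y)$. Let $k_j$ be the period of the cycle on which $c_j$ lands. Set $h_j(w):=P^{k_j}(w)-w$ if this does not vanish at $w_0$, and $h_j(w):=(P^{k_j}(w)-w)/(w-w_0)$ otherwise. Set $h_0(z):=(P^M(z)-w_0)/(z-y)$ if $w_0$ is repelling, and $h_0:=1$ otherwise. By regularity, $(P^M)'(y)\ne0$ in the first case, and $y$ is the only point of $Y$ sent to $w_0$ by $P^M$ in the second. The polynomial
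\[\phi:=h_0\prod_{j=1}^{d-1}h_j\circ P^M\]
therefore vanishes on $Y\setminus\{y\}$. By Proposition \ref{prop:sep}, each of its $d$ factors has modulus at least $e^{-CM}$ at $y$. On $U_{2M}$ the first $2M$ iterates stay in $\D_R$, where $P$ is $L$-Lipschitz, so $|\phi|\le e^{CM}$ there.

Fix a smooth function $\chi$ with compact support in $\D_R$ and equal to $1$ on $\D_{R/2}$. The function $\bar\partial(\chi\circ P^{2M})$ vanishes outside $U_{2M}\setminus U_{2M+1}$ and is bounded by $CL^{2M}$. The Cauchy--Pompeiu formula and \eqref{eq:L1} give
\[|r_y\phi(y)|\le\frac1\pi\int|q\,\phi\,\bar\partial(\chi\circ P^{2M})|\le e^{CM}|q-P_*q|_1.\]
It remains to sum over $y$.
\end{proof}

\subsection{The Jacobian estimate and multiplicities}

\begin{theorem}\label{tm:trans}
Let $\tau_j$ be types of length at most $M$ with $f_{j,\tau_j}(a)=0$. Assume that $\tau_j$ is the exact type of $c_j$ whenever $c_j$ is periodic. Then $\mathcal F:=(f_{j,\tau_j})_j$ satisfies $\|D\mathcal F(a)^{-1}\|\le e^{CM}$. Moreover, $\mathcal F$ has an inverse branch on the ball of center $0$ and radius $e^{-CM}$, which sends $0$ to $a$ and takes values in $\B$.
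\end{theorem}

\begin{proof}
A dot denotes the derivative along a tangent vector $\dot\lambda$ at $a$. The polynomial $\dot P$ has degree at most $d-2$, and
\begin{equation}\label{eq:dots}
\dot v_j=\dot P(c_j),\qquad\dot c_j=-\dot P'(c_j)/P''(c_j),\qquad\dot b=\dot P(0).
\end{equation}
There is a unique function $\xi:Y\to\C$ such that $\xi(c_j)=\dot c_j$ when $c_j$ is periodic, and
\[\xi(P(y))=P'(y)\xi(y)+\dot P(y)\quad\text{for all non-critical }y\in Y.\]
Indeed, these equations can be solved on each repelling cycle, and they then determine $\xi$ backward along the orbits.

Let $\eta_j:=\dot v_j-\xi(v_j)$ and $x_l:=P^l(c_j)$. As long as $x_1,\dots,x_{l-1}$ are not critical, we have $\dot x_l-\xi(x_l)=(P^{l-1})'(v_j)\eta_j$. If $\tau_j=(n,p)$, this gives $\dot f_{j,\tau_j}=A_j\eta_j$, where
\[A_j=(P^{p-1})'(v_j)\ \text{ if }n=0,\qquad A_j=(P^{n-1})'(v_j)\big((P^p)'(x_n)-1\big)\ \text{ if }n\ge1.\]
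By Proposition \ref{prop:sep}, $|A_j|\ge e^{-CM}$. So it is enough to prove $|\dot\lambda|\le e^{CM}|\eta|$.

Write $\langle q,\xi\rangle:=\sum_yr_y\xi(y)$. Since $q\dot P/P'=O(z^{-2})$ at infinity, its residues add up to zero. With \eqref{eq:res}, this gives
\[\langle P_*q,\xi\rangle=\sum_{x\in X}\Res_{z=x}\ q(z)\frac{\xi(P(x))-\dot P(z)}{P'(z)}.\]
A non-critical point $x$ contributes $r_x\xi(x)$. By \eqref{eq:dots}, the point $c_j$ contributes $r_{c_j}\dot c_j-\eta_j\Res_{c_j}(q/P')$, where $r_{c_j}=0$ if $c_j\notin Y$. Hence
\[\langle q-P_*q,\xi\rangle=\sum_j\eta_j\Res_{c_j}(q/P').\]
By Proposition \ref{prop:sep}(2), the right-hand side is at most $e^{CM}|\eta|\,|q|_1$ in modulus. By Lemma \ref{lm:resolvent}, we can solve $q-P_*q=1/(z-v_i)$ with $|q|_1\le e^{CM}$. So $\xi(v_i)$, and hence $\dot P(c_i)$, is bounded by $e^{CM}|\eta|$ for each $i$. Lagrange interpolation at the separated points $c_i$ and \eqref{eq:dots} now give $|\dot\lambda|\le e^{CM}|\eta|$.

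Finally, when $|\lambda-a|\le(2L)^{-M}$, the first $M$ iterates of the critical points move by at most $1$. So $|\mathcal F|\le C$ on this ball, and its second derivatives are at most $e^{CM}$ on the ball of half the radius. The inverse function theorem gives the last assertion.
\end{proof}

For unicritical polynomials, multiplicities such as the following ones are computed in \cite{HT}.

\begin{corollary}\label{cor:mult}
Let $(s_j,k_j)$ be the exact type of $c_j$ at $a$, and $u_j:=f_{j,(s_j,k_j)}$. The $u_j$ are local coordinates at $a$. For any type $\tau$, the germ of $f_{j,\tau}$ at $a$ is a unit times $u_j^{e_\tau(s_j,k_j)}$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{tm:trans}. For the second we may assume $f_{j,\tau}(a)=0$, so that $u_j$ divides $f_{j,\tau}$. If $s_j\ge1$, then $df_{j,\tau}(a)\ne0$ by the same theorem, with a larger $M$ if needed.

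If $s_j=0$, then $x_{lk_j}-c_j\equiv u_j$ modulo $u_j^2$ for all $l\ge1$. Moreover $\Delta(z,w)=\frac12P''(c_j)(z+w-2c_j)$ up to terms of order two at $(c_j,c_j)$. In \eqref{eq:factor}, the first factor and the $\lceil n/k_j\rceil$ factors with $k_j|i$ are thus units times $u_j$. The other factors take the value $P'(x_i)\ne0$ at $a$.
\end{proof}

\part{In the space of polynomials}

\section{Curves with one free critical point}

\subsection{Admissible curves}
Fix an index $j$. An irreducible algebraic curve $S\subset\Lambda$ is \emph{admissible} if:
\begin{itemize}
\item each $c_i$ with $i\ne j$ is persistently preperiodic on $S$;
\item no relation $P^l(c_i)=c_{i'}$, with $l\geq0$ and distinct $i,i'\ne j$, holds identically on $S$.
\end{itemize}
When $d=2$, this means $S=\Lambda$. We call \emph{passive points} the functions $P^l(c_i)$ on $S$, for $i\ne j$ and $l\ge0$. We let $(s_i,k_i)$ be the exact type of $c_i$ at a generic point of $S$.

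By Corollary \ref{cor:mult}, a regular parameter lies on exactly one admissible curve. This curve is locally $\{u_i=0;\ i\ne j\}$, and its generic types are the types at the given parameter.

We count zeros on the normalization $\hat S$ of $S$. Passive points are $O(\langle\lambda\rangle)$, so $|v_j|\asymp\langle\lambda\rangle^d$ at every end of $\hat S$. Let $\deg S$ be $1/d$ times the number of zeros of $v_j$. Counting poles at the ends, we find:
\begin{itemize}
\item a non-zero polynomial function which is $O(\langle\lambda\rangle^w)$ on $S$ has at most $w\deg S$ zeros;
\item $f_{j,\tau}:\hat S\to\C$ is proper, of degree $d^{|\tau|}\deg S$;
\item each coordinate has degree at most $d\deg S$, so that $\Area(S\cap\B)\le C\deg S$.
\end{itemize}
Cutting by a generic level set of $v_j$ and using Lemma \ref{lm:bezout}, we also see that the admissible curves with given types $(s_i,k_i)$ satisfy
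\begin{equation}\label{eq:degrees}
\sum_S\deg S\le\prod_{i\ne j}d^{s_i+k_i}.
\end{equation}

In the rest of this section, $S$ is admissible with $s_i+k_i\le M$ for all $i\ne j$. We fix $\tau=(n,p)$ with $m:=n+p\le M$, and we write $f:=f_{j,\tau}$ and $x_l:=P^l(c_j)$.

\subsection{Counting the non-regular zeros}
Let $t$ be a local coordinate on $\hat S$ centered at a zero of $f$. We start with two remarks.

\smallskip
(R) Let $y$ be a passive point whose orbit at $t=0$ contains no critical point. Then $y(0)$ is a simple root of every equation $P^{l+k}(z)=P^l(z)$ that it satisfies. Any two such equations imply a common third one. By the implicit function theorem, $y$ satisfies all of them identically, and it is the only passive point equal to $y(0)$ at $t=0$.

(A) If $c_i$, $i\neq j$, lands at $t=0$ on a superattracting cycle, then it lands on the continuation of this cycle for small $t$. Indeed, it is preperiodic and attracted by it. In particular, this cycle has period $k_i$.

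\begin{lemma}\label{lm:persist}
Let $i\ne j$, and assume that at $t=0$ the orbit $Z$ of $c_i$ does not contain $c_j$. Then $Z$ contains no $c_{i'}$ with $i'\ne i$, and $c_i$ has exact type $(s_i,k_i)$ at $t=0$.
\end{lemma}

\begin{proof}
For $z\in Z$, let $E_z(t)$ be the set of values at $t$ of the passive points which equal $z$ at $t=0$. As $S$ is admissible, it is enough to show that $E_z(t)$ is a single point for small $t$. Note that all the critical points of $P_t$ near $Z$ are passive. If $z$ is periodic and repelling, we use (R).

Let $z$ be superattracting of period $k$. Restrict $F:=P_t^k$ to a proper map from a neighborhood of $z$ onto a small fixed disk centered at $z$. For small $t$, the set $E_z(t)$ is $F$-invariant and contains the critical values of $F$. It shrinks to $z$ as $t\to0$, so $|F'|\le1/2$ on its convex hull. Suppose that $x\ne y$ realize the minimal distance $\delta$ in $E_z(t)$. Then $F([x,y])\subset\D(F(x),\delta)$, and so $F(x)=F(y)$. This contradicts the Fact.

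For strictly preperiodic $z$, we argue by induction on the preperiod. The only possible critical value of $P_t$ restricted to a neighborhood of $z$ is the single point of $E_{P(z)}(t)$. By the Fact, this point has only one preimage near $z$.
\end{proof}

Set $\beta(s,k):=0$ if $k\nmid p$. If $k|p$, set $\beta(0,k):=kd^n$, and $\beta(s,k):=d^{n-s}$ for $s\ge1$. Let
\[\mathcal E(S):=\Big(M+\sum_{i\ne j}\beta(s_i,k_i)\Big)\deg S.\]

\begin{proposition}\label{prop:bad}
The non-regular zeros of $f$ on $\hat S$ have total order at most $C\mathcal E(S)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:persist}, at such a zero there is $i\ne j$ such that $c_j$ lies in the orbit of $c_i$, or $c_i$ lies in the orbit of $c_j$. We split these zeros into four classes according to the dynamics at $t=0$, and bound the total order in each class for a given $i$.

\emph{1. The point $x_n$ lies on the cycle of some $c_i$ with $s_i=0$.} Then $k_i|p$ by (A). Let $z$ be the passive point of this cycle which equals $x_n$ at $t=0$. It is a simple root of $P^p(z)=z$, so $\ord f=\ord(x_n-z)$. There are $k_i$ choices for $z$, and $x_n-z$ has at most $d^n\deg S$ zeros. The total is at most $\beta(0,k_i)\deg S$.

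\emph{2. The point $c_j$ is periodic, and we are not in case 1.} Some $c_i$ lands on its cycle. By (A), the continuation of this cycle is made of passive points and has period $k=k_i$. Its multiplier $\rho$ is a polynomial function on $S$ which is $O(\langle\lambda\rangle^{(d-1)k})$. It is not identically zero, since we are not in case 1. By Lemma \ref{lm:koenigs}, $\ord f\le(n/k+3)\ord\rho$. The total is at most $(d-1)(n+3k)\deg S$.

\emph{3. The point $c_j$ is not periodic, $x_l=c_i$ for some $l\ge1$, and we are not in case 1.} Lemma \ref{lm:persist} applies to $c_i$. So $c_i$ is a simple critical point of exact type $(s_i,k_i)$, with $s_i\ge1$, $k_i|p$ and $l\le n-s_i$. Moreover $v_i$ is persistently a simple root of $P^{m-l-1}(z)=P^{n-l-1}(z)$ near $t=0$. Hence $\ord f=\ord(x_{l+1}-v_i)=2\ord(x_l-c_i)$. Summing over $l$, the total is at most $4d^{n-s_i}\deg S$.

\emph{4. The orbit of $v_j$ contains no critical point.} Then $c_j$ lies in the orbit of some $c_i$, so $v_j$ equals a passive point $y$ at $t=0$. By (R), $\ord f=\ord(v_j-y)$. There are at most $dM$ passive points, and $v_j-y$ has at most $d\deg S$ zeros. The total is at most $d^2M\deg S$.
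\end{proof}

\subsection{Disks around the regular zeros}

\begin{lemma}\label{lm:disks}
There is $\varepsilon\in[e^{-CM},1]$ and, for each regular zero $a$ of $f$, an injective holomorphic map $\Phi_a:\D\to\hat S$ with $\Phi_a(0)=a$, such that:
\begin{enumerate}
\item $f\circ\Phi_a$ has no zero in $0<|w|\le1/2$, and $|f\circ\Phi_a|>\varepsilon$ on $|w|=1/2$;
\item $\sum_a\Area\Phi_a(\D)\le C\deg S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build two families of pairwise disjoint disks lying over $\B$, which gives (2).

Assume first that $c_j$ is strictly preperiodic at $a$. Apply Theorem \ref{tm:trans} to $f$ and the $u_i$, $i\ne j$, and restrict the inverse branch to the $j$-th axis. We get $\Phi_a$ with $f\circ\Phi_a(w)=e^{-CM}w$, where $C$ does not depend on $a$. These are distinct inverse branches of $f$ over the same disk, so their images are disjoint.

Assume now that $c_j$ has exact period $k$ at $a$. We use the classical deformation of Douady, Hubbard and Sullivan (see \cite{DH1}). Near $a$, the multiplier of the continued cycle is $(P^k)''(c_j)u_j(1+o(1))$. It is thus a local coordinate on $S$, and we let $\Phi_a$ be its local inverse.

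Fix $\omega_1$ with $e^{\omega_1}$ small. For $\operatorname{Re}\omega<0$, let $\alpha:=(\omega-\omega_1)/\operatorname{Re}\omega_1$. The quasiconformal map $z\mapsto z|z|^\alpha$ conjugates multiplication by $e^{\omega_1}$ to multiplication by $e^\omega$, and its Beltrami form is holomorphic in $\omega$. Pull this form back by the Koenigs coordinate of the polynomial $\Phi_a(e^{\omega_1})$, spread it over the basin by the dynamics, and extend it by zero. Integrate it with the normalization $z+O(1/z)$ at infinity. This gives a holomorphic family $\lambda(\omega)\in\Lambda$ with the same critical relations, in which the cycle has multiplier $e^\omega$.

We have $\lambda(\omega)=\Phi_a(e^\omega)$ near $\omega_1$, hence on a left half-plane. So $\lambda$ is $2i\pi$-periodic, and $\Phi_a$ extends to $\D$. By Lemma \ref{lm:koenigs}, $w$ is the multiplier of the cycle which attracts $c_j$ at $\Phi_a(w)$. Hence $\Phi_a$ is injective and lies over $\mathcal C_d$. Two such maps whose images meet agree on an open set, so they are equal. Finally, (1) follows from the inequality of Lemma \ref{lm:koenigs}.
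\end{proof}

\subsection{Equidistribution on a curve}
Let $\mu_S$ be the image in $\Lambda$ of the measure $dd^cg_j$ on $\hat S$. It does not depend on $\tau$.

\begin{proposition}\label{prop:curve}
We have $\big\|\sum_{a\textup{ regular}}\ord_a(f)\,\delta_a-d^m\mu_S\big\|\le C\mathcal E(S)$.
\end{proposition}

\begin{proof}
Let $W:=dd^c\log\max(|f|,\varepsilon)$ on $\hat S$. This positive measure is the average of the divisors $[f=w]$ over $|w|=\varepsilon$, so it has the same mass as $[f=0]$.

On $\B$ we have $\log^+|x_l|=d^lg_j+O(1)$. If $d^mg_j$ exceeds a suitable constant, then $|x_n|\le|x_m|/2$ and $\log|f|=d^mg_j+O(1)$. Otherwise $f$ is bounded. In both cases $|\log\max(|f|,\varepsilon)-d^mg_j|\le CM$. Integrating by parts, we get
\[\|W-d^m\mu_S\|\le CM\Area(S\cap\B)\le CM\deg S.\]

Let $a$ be a regular zero. Its order $e$ is at most $M+1$ by Corollary \ref{cor:mult}. Let $K_a:=\Phi_a(\D_{1/2})\cap\{|f|\le\varepsilon\}$. By Lemma \ref{lm:disks} and the minimum principle, $K_a$ is the component of $\{|f|\le\varepsilon\}$ which contains $a$, and it contains no other zero. So the $K_a$ are disjoint. The minimum principle also gives $|f\circ\Phi_a(w)|\ge\varepsilon|2w|^e$ on $\D_{1/2}$.

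The function $\log^+(\varepsilon/|f\circ\Phi_a|)$ on $\D_{1/2}$ has compact support, and its $dd^c$ corresponds to $W|_{K_a}-e\delta_a$. Hence $W(K_a)=e$ and
\[\big\|W|_{K_a}-e\delta_a\big\|\le Ce\int_{\D_{1/2}}\log\frac1{|2w|}\,|\Phi_a'(w)|^2\,dA(w)\le CM\Area\Phi_a(\D),\]
by the submean inequality for $|\Phi_a'|^2$. These terms add up to at most $CM\deg S$. The mass of $W$ outside the $K_a$ is the total order of the non-regular zeros, which is bounded by Proposition \ref{prop:bad}.
\end{proof}

\section{Distribution of postcritically finite parameters}

\subsection{Changing one equation at a time}
Let $\ut=(\tau_1,\dots,\tau_{d-1})$, where $\tau_j=(n_j,p_j)$ has length $m_j$. For a regular parameter $a$ with exact types $(s_j,k_j)$, let $e_{\ut}(a):=\prod_je_{\tau_j}(s_j,k_j)$. Set
\[\nu_{\ut}:=d^{1-|\um|}\sum_{a\text{ regular}}e_{\ut}(a)\,\delta_a.\]
By Corollary \ref{cor:mult}, this is the restriction of $\mu_{\um,\un}$ to the regular parameters.

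\begin{lemma}\label{lm:swap}
Let $\ut$ and $\ut'$ differ only in their $j$-th entry. Assume that all the entries have length at most $M$, and that $|\tau_j|,|\tau_j'|\ge M-1$. Then
\[\|\nu_{\ut}-\nu_{\ut'}\|\le CMd^{-M}+C\sum_{i\ne j}m_id^{-m_i}.\]
If $n_j=n_j'=0$, the last sum can be omitted.
\end{lemma}

\begin{proof}
Give each admissible curve the weight $w_S:=\prod_{i\ne j}e_{\tau_i}(s_i,k_i)$. Each regular parameter lies on exactly one such curve, so Proposition \ref{prop:curve} gives
\[\Big\|\nu_{\ut}-d^{1-\sum_{i\ne j}m_i}\sum_Sw_S\mu_S\Big\|\le Cd^{-|\um|}\sum_Sw_S\mathcal E(S).\]
The measure subtracted on the left is the same for $\ut$ and $\ut'$. We bound the right-hand side with \eqref{eq:degrees}. Since $\sum_{k|p}d^k\le2d^p$ and $n+1\le d^n$, we have
\[\sum_{s,k}e_{\tau_i}(s,k)d^{s+k}\le6d^{m_i}.\]
So the term $M\deg S$ of $\mathcal E(S)$ contributes at most $CMd^{-m_j}$. Since $k\,e_{\tau_i}(0,k)\le2m_i$, we also have
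\[\sum_{s,k}e_{\tau_i}(s,k)d^{s+k}\beta(s,k)\le\sum_{k|p_j}(n_i+2m_i)d^{n_j+k}\le6m_id^{m_j}.\]
So the term $\beta(s_i,k_i)\deg S$ contributes at most $Cm_id^{-m_i}$. If $n_j=0$, then $\beta(s_i,k_i)\le M$ and the first estimate suffices.
\end{proof}

\begin{theorem}\label{tm:regular}
For every $\ut$, we have $\|\nu_{\ut}-\mu_\bif\|\le C\max_jm_jd^{-m_j}$.
\end{theorem}

\begin{proof}
Let $m_*:=\min_jm_j$, so that the maximum equals $m_*d^{-m_*}$. Let $\nu_M$ be the measure associated with the tuple all of whose entries are $(0,M)$. Changing the entries one by one, Lemma \ref{lm:swap} gives $\|\nu_M-\nu_{M-1}\|\le CMd^{-M}$. These measures have mass at most $1$ and are supported in $\mathcal C_d$. They thus converge to a measure $\nu_\infty$, with $\|\nu_M-\nu_\infty\|\le CMd^{-M}$.

Let $\ut^M$ be the tuple whose $j$-th entry is $\tau_j$ if $m_j\le M$, and $(0,M)$ otherwise. Starting from the constant tuple $(0,m_*)$, we pass through $\ut^{m_*},\ut^{m_*+1},\dots$, one entry at a time, until we reach $\ut$. Lemma \ref{lm:swap} applies at each step. At most $d-1$ steps in all introduce one of the $\tau_j$, and each of them costs at most $Cm_*d^{-m_*}$. The other steps replace $(0,M-1)$ with $(0,M)$. There are at most $d-1$ of them for each $M>m_*$, and each costs at most $CMd^{-M}$. Summing, we get
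\[\|\nu_{\ut}-\nu_\infty\|\le Cm_*d^{-m_*}.\]

To identify $\nu_\infty$, take $\tau_j=(0,q_j)$, where the $q_j$ are distinct primes tending to infinity. We have $P^{q_j}(c_j)\equiv v_j$ modulo $(v_j-c_j)^2$. So $h_j:=f_{j,\tau_j}/(v_j-c_j)$ is a polynomial which equals $1$ where $c_j$ is fixed. The common zeros of the $h_j$ form the set $\PCF(\underline q,\underline0)$. They are regular, hence simple by Corollary \ref{cor:mult}. By Lemma \ref{lm:bezout}, there are $d^{-1}\prod_j(d^{q_j}-d)$ of them. They thus carry a mass $1-o(1)$ of $\nu_{\ut}$, and Theorem \ref{tm:FG} gives $\nu_\infty=\mu_\bif$.
\end{proof}

\subsection{Equidistribution results: Theorems \ref{tm:mis}, \ref{tm:sharp} and \ref{tm:exact}}

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
Apply Theorem \ref{tm:regular} to a test function equal to $1$ on $\mathcal C_d$. As $\mu_{\um,\un}$ and $\mu_\bif$ have mass $1$, we find
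\begin{equation}\label{eq:nonregular}
\mu_{\um,\un}(\{\text{non-regular parameters}\})\le C\max_jm_jd^{-m_j}.
\end{equation}
The upper bound follows from this and from Theorem \ref{tm:regular}.

Each factor of \eqref{eq:factor} is divisible by $v_j-c_j$. By Lemma \ref{lm:bezout}, $\mu_{\um,\un}$ therefore gives mass at least $(n_j+1)d^{1-m_j}$ to the compact set $\mathcal C_d\cap\{v_j=c_j\}$. This set is disjoint from the support of $\mu_\bif$. The lower bound follows by testing against a fixed non-negative function, equal to $1$ on this set and to $0$ on the support.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tm:mis} and \ref{tm:exact}]
Let $X$ be $\Mis(\um,\un)$ or $\PCF(\um,\un)$. It is defined by a condition on the exact type of each $c_j$. The indicator function of this condition is a finite combination $\sum_\tau\alpha_{j,\tau}e_\tau$. Dropping the index $j$, this combination is
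\begin{align}
&e_{(n,p)}-e_{(0,p)}-\sum_{i=0}^{n-1}e_{(0,\gcd(i,p))}&&\text{for }\Mis,\label{eq:mis}\\
&\sum_{l|p}\mob(p/l)\big(e_{(n,l)}-e_{(n-1,l)}-e_{(0,\gcd(n-1,l))}\big)&&\text{for }\PCF,\ n\ge1,\notag\\
&\sum_{l|p}\mob(p/l)\,e_{(0,l)}&&\text{for }\PCF,\ n=0.\notag
\end{align}
Indeed, $\lceil n/k\rceil$ is the number of multiples of $k$ in $[0,n-1]$.

Let $D_j:=\sum_\tau\alpha_{j,\tau}d^{|\tau|}$ and $A_j:=\sum_\tau|\alpha_{j,\tau}||\tau|\geq m_j$. In each case $\sum_\tau|\alpha_{j,\tau}|d^{|\tau|}\le Cd^{m_j}$. Expand the product of the indicator functions and apply Theorem \ref{tm:regular} to each term. The number of non-regular points of $X$ is controlled by \eqref{eq:nonregular}. We obtain
\begin{equation}\label{eq:count}
\Big\|\sum_{a\in X}\delta_a-\frac1d\Big(\prod_jD_j\Big)\mu_\bif\Big\|\le Cd^{|\um|}\max_jA_jd^{-m_j}.
\end{equation}

For $\Mis$, we have $\sum_{i=1}^{n-1}\gcd(i,p)\le n\sigma_0(p)$. Hence $A_j\le3(p_j+n_j\sigma_0(p_j))$, while $D_j\ge d^{m_j}-(n_j+1)d^{p_j}\ge d^{m_j}/4$. For $\PCF$, we have $A_j\le3(\sigma_1(p_j)+n_j\sigma_0(p_j))$ and $D_j=D(n_j,p_j)\ge d^{m_j}/8$.

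Testing \eqref{eq:count} against a function equal to $1$ on $\mathcal C_d$ gives the estimate of $\Card X$. When $\max_jA_jd^{-m_j}$ is small enough, $X$ is thus non-empty, and we divide \eqref{eq:count} by its cardinality. Otherwise the bound on $\|[X]-\mu_\bif\|$ is trivial.
\end{proof}

\section{In the quadratic family}\label{sec:quad}

The lower bound of Theorem \ref{tm:sharp} comes from multiple solutions. We check that the factor $n$ is still needed once these are discarded. Here $P(z)=z^2+b$.

\begin{proposition}
Let $d=2$, $m>n\ge2$ and $p=m-n$. Then
\[\big\|[\Mis(m,n)]-\mu_\bif\big\|\ge\frac{\Card\{0\le i<n\,;\ \gcd(i,p)=1\}}{C\,2^m}.\]
In particular, if $p\le n$ and $p$ is prime or equal to $1$, the error is comparable to $m2^{-m}$.
\end{proposition}

\begin{proof}
Let $T(\tau)$ be the sum of $b+\frac12$ over the roots of $f_{1,\tau}$, counted with multiplicity. For $l\ge2$, an induction gives $P^l(0)=b^{2^{l-1}}+2^{l-2}b^{2^{l-1}-1}+\cdots$. Hence $T(n,p)=0$ and $T(0,l)=0$ for $l\ge2$, whereas $T(0,1)=\frac12$. Letting $l\to\infty$, we get $\int(b+\frac12)\,d\mu_\bif=0$.

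All PCF parameters are regular when $d=2$. By \eqref{eq:mis}, the sum of $b+\frac12$ over $\Mis(m,n)$ is therefore real and at most $-\frac12\Card\{0\le i<n;\ \gcd(i,p)=1\}$. This set has at most $2^{m-1}$ points. It remains to test against a cut-off of $\operatorname{Re}b+\frac12$. The last assertion follows from Theorem \ref{tm:mis}.
\end{proof}

\begin{thebibliography}{GOV}

\bibitem[BB]{BB} G. Bassanelli and F. Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\mathbb P^k$}, J. Reine Angew. Math. 608 (2007).

\bibitem[BH]{BH} F. Bianchi and Y. M. He, \emph{Dynamical regularization and the local geometry of bifurcation measures}, arXiv:2612.35111.

\bibitem[BE]{BE} X. Buff and A. Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, in Complex dynamics: families and friends, A K Peters, 2009.

\bibitem[De]{De} L. DeMarco, \emph{Dynamics of rational maps: a current on the bifurcation locus}, Math. Res. Lett. 8 (2001).

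\bibitem[DH1]{DH1} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--85.

\bibitem[DH2]{DH2} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993).

\bibitem[DF]{DF} R. Dujardin and C. Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008).

\bibitem[FG]{FG} C. Favre and T. Gauthier, \emph{Distribution of postcritically finite polynomials}, Israel J. Math. 209 (2015), arXiv:1302.0810.

\bibitem[FRL]{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006).

\bibitem[Ga]{Ga} T. Gauthier, \emph{Good height functions on quasi-projective varieties: equidistribution and applications in dynamics}, arXiv:2105.02479.

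\bibitem[GOV]{GOV} T. Gauthier, Y. Okuyama and G. Vigny, \emph{Hyperbolic components of rational maps: quantitative equidistribution and counting}, Comment. Math. Helv. 94 (2019).

\bibitem[GV2]{GV2} T. Gauthier and G. Vigny, \emph{Distribution of postcritically finite polynomials II: speed of convergence}, J. Mod. Dyn. 11 (2017).

\bibitem[GV3]{GV3} T. Gauthier and G. Vigny, \emph{Distribution of postcritically finite polynomials III: combinatorial continuity}, arXiv:1602.00925.

\bibitem[HT]{HT} B. Hutz and A. Towsley, \emph{Misiurewicz points for polynomial maps and transversality}, arXiv:1309.4048.

\bibitem[Le]{Le} G. Levin, \emph{On the theory of iterations of polynomial families in the complex plane}, J. Soviet Math. 52 (1990).

\bibitem[LSS]{LSS} G. Levin, W. Shen and S. van Strien, \emph{Transversality for critical relations of families of rational maps: an elementary proof}, arXiv:1702.02582.

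\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem[Ts]{Ts} M. Tsujii, \emph{A simple proof for monotonicity of entropy in the quadratic family}, Ergodic Theory Dynam. Systems 20 (2000).

\bibitem[YZ]{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\end{thebibliography}

\end{document}
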